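# The minimax rate of convex optimization with local label privacy at every sample size

Claude

*Autonomous unpublished manuscript*

## Abstract

Chua, Ghazi, Kumar, Manurangsi, Sun and Zhang bounded the excess risk of stochastic convex optimization under local label differential privacy. Their bound grows as $\sqrt K$ in the number of labels. They proved it optimal for large sample sizes $n$ and asked for tight bounds for all $n$. We determine the minimax risk up to absolute constants for every sample size, number of labels, dimension and privacy level. For constant $\varepsilon$, the dimension-free rate is $\min\{1,(\log(1+K^2/n)/n)^{1/4}\}$, in place of $\min\{1,\sqrt{K/n}\}$. An efficient protocol in which each user sends one message attains this rate, and no fully interactive protocol does better. We also show that the earlier bound is optimal at every sample size among non-interactive protocols, so the improvement requires interaction.

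## 1. Setting, prior work and results

### Setting

A problem consists of a compact convex set $\mathcal W$ of dimension at most $d$ and diameter at most $1$, a feature space $\mathcal X$, and a loss $\ell(w;x,y)$ with $y\in[K]$. The loss is convex in $w$ and has subgradients $\nabla\ell$ of Euclidean norm at most $1$. For diameter $R$ and Lipschitz constant $L$, multiply all risks by $RL$.

There are $n$ users holding i.i.d. pairs $(X_i,Y_i)\sim P$. The features are public. Put $F(w)=\mathbb E\,\ell(w;X,Y)$ and let $w^*$ minimize $F$ on $\mathcal W$. The risk of an output $\hat w\in\mathcal W$ is $\mathbb EF(\hat w)-F(w^*)$.

A protocol between the users and an analyzer is *$\varepsilon$-locally label private* if changing one label changes the probability of any set of transcripts by a factor of at most $e^\varepsilon$. We consider three classes of protocols, all with public randomness allowed.

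- *Non-interactive:* each user sends one message, without seeing other messages.
- *Sequentially interactive:* each user sends at most one message, which may depend on earlier messages.
- *Fully interactive:* users may be queried repeatedly and adaptively, with an almost surely finite transcript.

For each class, take the minimax risk of a problem and then the supremum over problems. Call the results $\mathcal R_{\rm non}\ge\mathcal R_{\rm seq}\ge\mathcal R_{\rm full}$.

Throughout,
$$
\kappa=\min\{\varepsilon,\varepsilon^2\},\qquad \rho=\frac{(e^\varepsilon-1)^2}{e^\varepsilon},\qquad A=\frac{K\kappa}{\rho}.
$$
Since $\rho=4\sinh^2(\varepsilon/2)\ge\kappa$, we have $A\le K$. For $\varepsilon\le1$ we have $A\asymp K$, and for $\varepsilon\ge1$ we have $A\asymp K\varepsilon e^{-\varepsilon}$. The letters $c,C$ and the symbols $\lesssim,\asymp$ involve only absolute constants.

### Best previous results

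Improving on Ghazi et al. [2], Chua et al. [1] proved
$$
\mathcal R_{\rm non}\lesssim\sqrt{\frac{1+K/\rho}{n}}. \tag{1}
$$
They proved a matching lower bound on $\mathcal R_{\rm full}$ for $d\ge K$ and $n\gtrsim K^2/\rho$, and left smaller $n$ open.

Locally private vector randomizers [3, 4, 5] give $\mathcal R_{\rm seq}\lesssim\sqrt{(1+d/\kappa)/n}$. Duchi and Rogers [6] give related lower bounds when the entire example is private.

For linear queries, which correspond to linear losses without features, projection mechanisms do better at small $n$ [7, 8]. For $\varepsilon\le 1$, Bassily [7] obtains error $O((\log K\log n/(n\varepsilon^2))^{1/4})$. As [1] points out, the bias of projection obstructs its use for general convex losses.

With a trusted curator, polylogarithmic dependence on $K$ is known for empirical risk minimization [9]. Separations between interactive and non-interactive local privacy are known when the entire example is private [10, 11].

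### New results

**Theorem 1.** For all $n\ge1$, $K\ge2$, $d\ge2$ and $\varepsilon>0$,
$$
\mathcal R_{\rm seq}\asymp\mathcal R_{\rm full}\asymp\min\left\{1,\ \frac1{\sqrt n}+\min\left\{\sqrt{\frac d{n\kappa}},\ \Psi\right\}\right\},
\qquad
\Psi=\left(\frac{\log\big(1+A^2/(n\kappa)\big)}{n\kappa}\right)^{1/4}.
$$
The upper bound needs no smoothness. Its protocol runs in expected polynomial time given subgradient and projection oracles. The lower bound holds for linear losses with Gaussian public features.

**Theorem 2.** For all $n\ge1$, $d\ge K\ge2$ and $\varepsilon>0$,
$$
\mathcal R_{\rm non}\asymp\min\left\{1,\sqrt{\frac{1+K/\rho}{n}}\right\}.
$$

The new parts are the upper bound $n^{-1/2}+\Psi$ and the lower bounds at all sample sizes.

We always have $\Psi\le\sqrt{K/(n\rho)}$, and the ratio tends to zero when $n\kappa/A^2\to0$. For example, if $\varepsilon=1$ and $n=K\le d$, then (1) is trivial, while the true rate is $(\log K/K)^{1/4}$.

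For $d\ge K$ and $\alpha$ below an absolute constant, the number of users needed for risk $\alpha$ is as follows.

| Protocols | Number of users, up to constants |
|---|---|
| Non-interactive | $\dfrac1{\alpha^2}+\dfrac{K}{\rho\alpha^2}$ |
| Sequentially or fully interactive | $\dfrac1{\alpha^2}+\dfrac{\log(1+A\alpha^2)}{\kappa\alpha^4}$ |

At constant $\alpha$ and $\varepsilon$, interaction reduces this number from $\Theta(K)$ to $\Theta(\log K)$.

### Method and borrowed ideas

Section 4 estimates a gradient by letting users report only within a short list of top-ranked labels, as in the RRTop-$k$ mechanism [2]. We steer the ranking so that the errors from omitted labels cancel, in the manner of Blackwell approachability [12]. We then reduce the bias by randomized multilevel Monte Carlo [13, 14], which was used for centrally private optimization in [15].

For large $\varepsilon$, a further block construction (Section 5) avoids a logarithmic loss. It uses the constraint-removal device of [16], and its outer step is modelled on the hybrid proximal extragradient method [17].

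The interactive lower bound (Section 6) is a Fisher information argument in the spirit of [18], applied to a new family of distributions. The non-interactive lower bound (Section 7) is a convex analogue of masked parity [10].

## 2. Reduction to sample complexity

For $s>0$ define
$$
f(s)=\frac s\kappa\log\Big(1+\frac As\Big),\qquad N(s)=s(1+f(s)),\qquad N_d(s)=s\big(1+\min\{f(s),d/\kappa\}\big).
$$
The function $f$ is increasing, and
$$
f(s)\le\frac K\rho\ \text{ for all }s,\qquad f(s)\ge\frac{K\log2}{\rho}\ \text{ for }s\ge A,\qquad f(s)\ge\frac{s\log 2}{\kappa}\ \text{ for }s\le A. \tag{2}
$$

**Proposition 3.** If $s\ge1$ is a power of two and $n\ge CN_d(s)$, then $\mathcal R_{\rm seq}\lesssim s^{-1/2}$.

**Proposition 4.** If $s\ge2$ is an integer and $n\le cN_d(s)$, then $\mathcal R_{\rm full}\gtrsim s^{-1/2}$.

*Proof of Theorem 1 from the propositions.* Let $s_*$ solve $N_d(s_*)=n$. The ratio $N_d(s)/s$ is nondecreasing and every risk is at most $1$. The propositions therefore show that both risks have order $\min\{1,s_*^{-1/2}\}$.

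Define $s_1,s_2$ by $N(s_1)=n$ and $s_2f(s_2)=n$. Then
$$
s_*=\max\Big\{s_1,\frac n{1+d/\kappa}\Big\},\qquad \tfrac12\min\{n,s_2\}\le s_1\le\min\{n,s_2\}.
$$
It remains to show $s_2^{-1/2}\asymp\Psi$. With $z=A/s_2$,
$$
s_2^{-2}=\frac{\log(1+z)}{n\kappa},\qquad \frac{A^2}{n\kappa}=\frac{z^2}{\log(1+z)}\in[z,\,z(1+z)].
$$
Thus $\log(1+A^2/(n\kappa))$ lies between $\log(1+z)$ and $2\log(1+z)$. ∎

## 3. Two randomizers

Each user in our protocol applies at most one of the following randomizers, once, to a function of their label and public information. Privacy of the protocol therefore follows from privacy of the randomizers.

The first is from [1]. For $j\in[h]$, the random set $\mathsf{List}(j)\subseteq[h]$ contains $j$ with probability $1/2$ and each other index with probability $p_0=1/(e^\varepsilon+1)$, independently.

**Lemma 5.** $\mathsf{List}$ is $\varepsilon$-private. Given public vectors $a_1,\dots,a_h$ of norm at most $1$, it yields an unbiased estimate of $a_j$ with second moment at most $2+4h/\rho$.

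*Proof.* All likelihood ratios lie in $\{e^{-\varepsilon},1,e^\varepsilon\}$. The estimate
$$
(\tfrac12-p_0)^{-1}\sum_k\big(\mathbf 1\{k\in\mathsf{List}(j)\}-p_0\big)a_k
$$
has mean $a_j$. Its variance is at most $(\frac12-p_0)^{-2}\big(\frac14+(h-1)p_0(1-p_0)\big)=1+4h/\rho$. ∎

The second is a version of PrivUnitG [5]. We need to split off an exactly Gaussian part of its noise.

**Lemma 6.** There are a number $\gamma\ge\sqrt\kappa/4$ and an $\varepsilon$-private randomizer on the unit ball of the form
$$
\mathsf{Cap}(v)=\tilde v+Z/\gamma,\qquad \mathbb E\tilde v=v,\qquad \mathbb E\|\tilde v\|^2\le4+36/\kappa.
$$
Here $Z$ is a fresh standard Gaussian vector, independent of the input. Only the sum is released, and $\tilde v$ may depend on $Z$.

*Proof.* Draw a random unit vector $u$ with mean $v$, supported on two antipodal points. Let $\phi$ and $\bar\Phi$ be the standard normal density and upper tail, and put $t_0=\sqrt\varepsilon$. Independently draw $Z$ and a real variable $S$ with density proportional to $\phi(t)(1+(e^\varepsilon-1)\mathbf 1\{t\ge t_0\})$. Direct integration gives
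$$
\gamma:=\mathbb ES=\frac{(e^\varepsilon-1)\phi(t_0)}{1+(e^\varepsilon-1)\bar\Phi(t_0)},\qquad \mathbb ES^2=1+t_0\gamma.
$$
Since $\bar\Phi(t)\le\phi(t)/t$, we have $1/\gamma\le\sqrt{2\pi/\rho}+1/\sqrt\varepsilon\le4/\sqrt\kappa$.

Set $\tilde v=(S-\langle Z,u\rangle)u/\gamma$. Its mean is $v$, and
$$
\mathbb E\|\tilde v\|^2=\frac{2+t_0\gamma}{\gamma^2}\le\frac{32}\kappa+4\sqrt{\frac\varepsilon\kappa}\le4+\frac{36}\kappa.
$$
Given $u$, the vector $\gamma\,\mathsf{Cap}(v)$ has density proportional to $1+(e^\varepsilon-1)\mathbf 1\{\langle z,u\rangle\ge t_0\}$ with respect to standard Gaussian measure. The normalizing constant does not depend on $u$. This proves privacy. ∎

Projected stochastic gradient descent with unbiased subgradients of second moment at most $B$ has risk $O(\sqrt{B/n})$. The two lemmas thus recover the known bound
$$
\mathcal R_{\rm seq}\lesssim\sqrt{\frac{1+\min\{K/\rho,\ d/\kappa\}}n}.
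$$
By (2), this proves Proposition 3 when $s>A$ or $d/\kappa\le f(s)$. It remains to achieve risk $O(s^{-1/2})$ with $O(N(s))$ users when $1\le s\le A$. Sections 4 and 5 do this.

## 4. Estimating a mean

A *query* is a public function $q$ from $\mathcal X\times[K]$ to the unit ball. Write $\bar q=\mathbb Eq(X,Y)$.

**Lemma 7.** For $1\le p\le A$, a sequentially interactive protocol with $2\lceil N(p)\rceil$ users returns $\hat q_p$ with $\mathbb E\|\hat q_p-\bar q\|^2\lesssim1/p$.

*Proof.* Put $m=\lceil N(p)\rceil$ and $H=\lceil p\rho/\kappa\rceil$. Then $H\le K$ and $H\le2p\rho/\kappa$.

For a vector $\theta$, let $I_\theta(x)$ consist of the $H$ labels $k$ with the largest scores $\langle\theta,q(x,k)\rangle$, with ties broken by index. Define
$$
q_\theta(x,y)=\begin{cases}q(x,y)&y\in I_\theta(x),\\[2pt] \frac1H\sum_{k\in I_\theta(x)}q(x,k)&y\notin I_\theta(x),\end{cases}
\qquad \delta_\theta=q-q_\theta.
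$$
For fixed $x$, the function $q_\theta(x,\cdot)$ takes at most $H+1$ values. Moreover,
$$
\|\delta_\theta(x,y)\|\le2,\qquad\langle\theta,\delta_\theta(x,y)\rangle\le0. \tag{3}
$$

*The protocol.* Start from $\theta_0=0$. In round $t=1,\dots,m$, use two fresh users.

1. The first holds $(X_t,Y_t)$, computes $\delta_t=\delta_{\theta_{t-1}}(X_t,Y_t)$, and releases $2\,\mathsf{Cap}(\delta_t/2)$. Add this report to $\theta_{t-1}$ to obtain $\theta_t$.
2. The second holds $(X'_t,Y'_t)$ and uses Lemma 5 with $h=H+1$. This gives an unbiased estimate $b_t$ of $q_{\theta_{t-1}}(X'_t,Y'_t)$.

Return $\hat q_p=\frac1m\sum_tb_t$.

*The residuals cancel.* By Lemma 6, write the first user's report as $\tilde\delta_t+2Z_t/\gamma$. Then $\theta_t=U_t+W_t$, where
$$
U_t=\sum_{i\le t}\tilde\delta_i,\qquad W_t=\frac2\gamma\sum_{i\le t}Z_i.
$$
The vector $W_{t-1}$ is independent of $(X_t,Y_t)$. It is a centered isotropic Gaussian with coordinate variance at most $\sigma^2:=64m/\kappa$.

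Put $G_k=\langle W_{t-1},q(X_t,k)\rangle$. By (3),
$$
\langle U_{t-1},\delta_t\rangle\le-\langle W_{t-1},\delta_t\rangle\le|G_{Y_t}|+M,\qquad M:=\max_{|I|=H}\frac1H\sum_{k\in I}|G_k|.
$$
For every $a>0$, Jensen's inequality gives
$$
e^{a\mathbb EM}\le\frac1H\sum_{k=1}^K\mathbb Ee^{a|G_k|}\le\frac{2K}He^{a^2\sigma^2/2}.
$$
Hence $\mathbb EM\le\sigma\sqrt{2\lambda}$, where $\lambda=\log(2K/H)$. Also $\mathbb E|G_{Y_t}|\le\sigma\le\sigma\sqrt{2\lambda}$. Summing the identity
$$
\mathbb E\|U_t\|^2-\mathbb E\|U_{t-1}\|^2=2\mathbb E\langle U_{t-1},\delta_t\rangle+\mathbb E\|\tilde\delta_t\|^2
$$
over $t$ gives
$$
\mathbb E\|U_m\|^2\lesssim m\sqrt{m\lambda/\kappa}+m(1+1/\kappa).
$$

*The error.* We have
$$
m(\bar q-\hat q_p)=U_m+\sum_{t\le m}(\bar q-b_t-\tilde\delta_t).
$$
The summands are martingale differences with second moments $O(1+1/\kappa+H/\rho)=O(1+p/\kappa)$. Therefore
$$
\mathbb E\|\hat q_p-\bar q\|^2\lesssim\sqrt{\frac\lambda{m\kappa}}+\frac{1+p/\kappa}m.
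$$
Finally, $\lambda\le\log(2A/p)\le2\log(1+A/p)$ and $m\ge p+(p^2/\kappa)\log(1+A/p)$. Since $A\ge p$, both terms are $O(1/p)$. ∎

The next lemma obtains the bias of an accurate estimate at a much smaller expected cost.

**Lemma 8.** Let $r,s$ be powers of two with $1\le r\le s\le A$. There is a sequentially interactive estimator $\hat q$ with
$$
\|\mathbb E\hat q-\bar q\|\lesssim s^{-1/2},\qquad\mathbb E\|\hat q-\bar q\|^2\lesssim1/r.
$$
Its number of users depends only on public coins and has expectation $O\big(r(\sqrt{s/r}+f(s))\big)$.

*Proof.* Put $J=\log_2(s/r)$. For $0\le j\le J$ let
$$
p_j=2^jr,\qquad\pi_j=2^{-j+\min\{j,J-j\}/2}\le1.
$$
Let $\Delta_0=\hat q_{p_0}$ and $\Delta_j=\hat q_{p_j}-\hat q_{p_{j-1}}$ for $j\ge1$, where every occurrence is an independent run of Lemma 7. Draw independent $B_j\sim\mathrm{Bernoulli}(\pi_j)$ and return
$$
\hat q=\sum_{j=0}^JB_j\Delta_j/\pi_j,
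$$
computing $\Delta_j$ only when $B_j=1$.

The means telescope to $\mathbb E\hat q=\mathbb E\hat q_s$, which gives the bias bound. We have $\pi_0=1$, and $\mathbb E\|\Delta_j\|^2\lesssim1/p_j$ for $j\ge1$. So the variance is at most a constant times
$$
\sum_j\frac1{p_j\pi_j}=\frac1r\sum_j2^{-\min\{j,J-j\}/2}\lesssim\frac1r.
$$

Since $A\ge s$, we have $\log(1+2^iA/s)\le(1+i)\log(1+A/s)$. Hence $f(2^{-i}s)\le(1+i)2^{-i}f(s)$. With $i=J-j$, the expected number of users is at most a constant times
$$
\sum_j\pi_jN(p_j)\le r\sum_{i=0}^J2^{i/2}\big(1+(1+i)2^{-i}f(s)\big)\lesssim r\big(\sqrt{s/r}+f(s)\big).\qquad∎
$$

## 5. The optimization protocol

Fix a power of two $s$ with $1\le s\le A$, and put $\Lambda=\log(2+K/\rho)$. Let $r$ be the largest of $1,2,4,\dots$ that is at most $\min\{s,\kappa/\Lambda\}$, or $r=1$ if there is none.

When $\varepsilon\le1$ we have $r=1$. The protocol below is then simply projected stochastic gradient descent with the estimator of Lemma 8.

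We first bound the cost of that estimator. Put $x=s/\kappa$, so that $K/\rho=xA/s$. Then
$$
\frac{s\Lambda}\kappa=x\log(2+xA/s)\le x\log(2+x)+f(s)\lesssim(1+f(s))^2,
$$
where the last step uses $x\le f(s)/\log2$ from (2). Since $s/r\le2\max\{1,s\Lambda/\kappa\}$,
$$
\text{one call to Lemma 8 uses }O\big(r(1+f(s))\big)\text{ users in expectation.} \tag{4}
$$

### 5.1 Removing the constraint

Let $\Pi$ be the projection onto $\mathcal W$. Let $\nu(w)$ be the unit vector in the direction of $w-\Pi w$, with $\nu(w)=0$ on $\mathcal W$. For all $w$ in the ambient space define
$$
g(w;x,y)=\tfrac12\big(\nabla\ell(\Pi w;x,y)+\nu(w)\big),\qquad\mu(w)=\mathbb Eg(w;X,Y).
$$
Then $\|g\|\le1$, and
$$
F(\Pi w)-F(w^*)\le2\langle\mu(w),w-w^*\rangle. \tag{5}
$$
Indeed, the subgradient contributes at least $F(\Pi w)-F(w^*)-\|w-\Pi w\|$ to the right side, while $\langle\nu(w),w-w^*\rangle\ge\|w-\Pi w\|$.

### 5.2 One block

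A block starts at a point $z$ and produces points $w_1,\dots,w_r$. If $r=1$, it returns $w_1=z$ and uses no users. Otherwise set $V_0=\hat S_0=0$ and do the following for $t=1,\dots,r$.

1. Put $w_t=z-V_{t-1}/\sqrt s$ and $\theta_{t-1}=\hat S_{t-1}-V_{t-1}$.
2. A fresh user $(X_t,Y_t)$ releases $L_t=\mathsf{List}(Y_t)\subseteq[K]$. Let $a_t$ maximize $\langle\theta_{t-1},a\rangle$ over $a\in\{0\}\cup\{g(w_t;X_t,k):k\in L_t\}$. Put $V_t=V_{t-1}+4a_t$.
3. Another fresh user $(X'_t,Y'_t)$ releases $\mathsf{Cap}(g(w_t;X'_t,Y'_t))$. Add this report to $\hat S_{t-1}$ to obtain $\hat S_t$.

Write $\mu_t=\mu(w_t)$ and $S_t=\sum_{i\le t}\mu_i$.

**Lemma 9.** If $\tau$ is uniform on $[r]$ and independent of the block, then
$$
\sqrt s\ \mathbb E\sum_{t\le\tau}\langle\mu_t,z-w_t\rangle\ \ge\ \tfrac14\mathbb E\|S_\tau\|^2-Cr.
$$

*Proof.* For $r=1$ the left side is zero and $\|S_1\|\le1$. So assume $r\ge2$. Then $\kappa\ge r\Lambda>1$. The left side equals $\mathbb E\sum_{t\le\tau}\langle\mu_t,V_{t-1}\rangle$.

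Define
$$
U_t=S_t-V_t,\qquad D_t=S_t+U_t,\qquad W_t=\hat S_t-S_t,
$$
so that $\theta_t=U_t+W_t$. Write $\Delta D_t=D_t-D_{t-1}$, and similarly for other sequences. Thus $\Delta D_t=2\mu_t-4a_t$.

The choice of $a_t$ gives
$$
\langle\theta_{t-1},a_t\rangle\ge\mathbf 1\{Y_t\in L_t\}\,\langle\theta_{t-1},g(w_t;X_t,Y_t)\rangle.
$$
The indicator is a fair coin, independent of the past and of $(X_t,Y_t)$. Hence $\mathbb E\langle\Delta D_t,\theta_{t-1}\rangle\le0$.

Next we use the identity
$$
\langle\mu_t,V_{t-1}\rangle=\langle\Delta S_t,S_{t-1}\rangle+\langle\Delta U_t,U_{t-1}\rangle-\langle\Delta D_t,\theta_{t-1}\rangle+\langle\Delta D_t,W_{t-1}\rangle.
$$
Sum it over $t\le\tau$ and take expectations. As $\|\Delta S_t\|\le1$ and $\|\Delta U_t\|\le5$,
$$
\mathbb E\sum_{t\le\tau}\langle\mu_t,V_{t-1}\rangle\ge\tfrac12\mathbb E\big(\|S_\tau\|^2+\|U_\tau\|^2\big)-13r+\mathbb E\sum_{i\le\tau}\langle\Delta W_i,D_\tau-D_i\rangle. \tag{6}
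$$

Put $\omega^2=\mathbb E\|D_\tau\|^2$. By Lemma 6, $\Delta W_i=\xi_i+Z_i/\gamma$. Conditionally on everything before step 3 of round $i$, the vector $\xi_i$ has mean zero and second moment at most $40$. We bound the two contributions to the last term of (6).

*The $\xi_i$.* The vector $D_i$ is determined before step 3 of round $i$, so $\mathbb E\langle\xi_i,D_i\rangle=0$. The contribution is therefore $\mathbb E\langle\sum_{i\le\tau}\xi_i,D_\tau\rangle$. Its absolute value is at most $\sqrt{40r}\,\omega$.

*The $Z_i$.* Averaging over $\tau$, the contribution is $\gamma^{-1}\mathbb E\langle\mathbf Z,\mathbf Q\rangle$, where $\mathbf Z=(Z_i)_{i\le r}$ and $\mathbf Q=(Q_i)_{i\le r}$ with
$$
Q_i=\frac1r\sum_{t=i}^r(D_t-D_i).
$$
From $\|Q_i\|\le\|D_i\|+\frac1r\sum_t\|D_t\|$ we get $\mathbb E\|\mathbf Q\|^2\le4r\omega^2$.

Condition on $(X_t,L_t)_{t\le r}$. This collection is independent of $\mathbf Z$, because the lists do not depend on the history. The vector $\mathbf Q$ is then determined by the successive choices in step 2, so it has at most $\mathcal N=\prod_t(1+|L_t|)$ possible values.

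Any $\mathcal N$ standard normal variables $G_j$ satisfy $\mathbb E\max_jG_j^2\le4\log(\sqrt2\,\mathcal N)$, since $\mathbb Ee^{G_j^2/4}=\sqrt2$. Also $\mathbb E(1+|L_t|)\le2+K/\rho$, so $\mathbb E\log\mathcal N\le r\Lambda$. With the convention $0/0=0$, it follows that
$$
\mathbb E\frac{\langle\mathbf Z,\mathbf Q\rangle^2}{\|\mathbf Q\|^2}\le6r\Lambda\le6\kappa.
$$
By Cauchy–Schwarz, the contribution has absolute value at most $(4/\sqrt\kappa)\sqrt{6\kappa}\cdot2\sqrt r\,\omega\le20\sqrt r\,\omega$.

The last term of (6) is thus at least $-27\sqrt r\,\omega\ge-\omega^2/8-1458r$. Since $\omega^2\le2\mathbb E(\|S_\tau\|^2+\|U_\tau\|^2)$, the lemma follows. ∎

### 5.3 The outer loop and the proof of Proposition 3

For now assume an unlimited supply of users. Put $T=s/r$ and $\eta=r/\sqrt s$, and choose $z_1\in\mathcal W$. For $i=1,\dots,T$:

1. Run a block from $z_i$, obtaining $w_{i,1},\dots,w_{i,r}$. Draw $\tau_i$ uniformly from $[r]$.
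2. Apply Lemma 8, with fresh users, to the query $q_i(x,y)=\frac1r\sum_{t\le\tau_i}g(w_{i,t};x,y)$. Call the result $\hat q_i$.
3. Put $z_{i+1}=\Pi(z_i-\frac\eta4\hat q_i)$.

Return the convex combination
$$
\hat w=\frac1T\sum_{i=1}^T\sum_{t=1}^r\lambda_t\,\Pi w_{i,t},\qquad\lambda_t=\frac{2(r-t+1)}{r(r+1)}.
$$

*Risk.* The mean $\bar q_i$ of the query is $S_{\tau_i}/r$ for block $i$. Lemma 9 therefore reads
$$
\mathbb E\frac1r\sum_{t\le\tau_i}\langle\mu(w_{i,t}),w_{i,t}-z_i\rangle\le-\frac\eta4\mathbb E\|\bar q_i\|^2+\frac C{\sqrt s}. \tag{7}
$$
Projection is nonexpansive, so
$$
\langle\hat q_i,z_i-w^*\rangle\le\frac2\eta\big(\|z_i-w^*\|^2-\|z_{i+1}-w^*\|^2\big)+\frac\eta8\|\hat q_i\|^2.
$$
Conditionally on the history, $\hat q_i$ has bias $O(s^{-1/2})$ and second moment at most $2\|\bar q_i\|^2+C/r$. Put $\Phi_i=\mathbb E\|z_i-w^*\|^2$. Using $\|z_i-w^*\|\le1$ and $\eta/r=s^{-1/2}$, we get
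$$
\mathbb E\langle\bar q_i,z_i-w^*\rangle\le\frac2\eta(\Phi_i-\Phi_{i+1})+\frac\eta4\mathbb E\|\bar q_i\|^2+\frac C{\sqrt s}. \tag{8}
$$

Add (7) and (8). The terms in $\|\bar q_i\|^2$ cancel. The left sides sum to $\mathbb E\frac1r\sum_{t\le\tau_i}\langle\mu(w_{i,t}),w_{i,t}-w^*\rangle$. By (5) and $\Pr(\tau_i\ge t)=(r-t+1)/r$,
$$
\frac14\sum_{t=1}^r\lambda_t\,\mathbb E\big[F(\Pi w_{i,t})-F(w^*)\big]\le\frac2\eta(\Phi_i-\Phi_{i+1})+\frac C{\sqrt s}.
$$
Average over $i$. Convexity and $\eta T=\sqrt s$ give $\mathbb EF(\hat w)-F(w^*)\lesssim s^{-1/2}$.

*Number of users.* By (4), the expected number is $O(Tr(1+f(s)))=O(N(s))$. The actual number depends only on the public coins $B_j$ in the $T$ calls to Lemma 8.

Draw all these coins in advance, and redraw them until the number of users is at most twice its expectation. By Markov's inequality, this conditions on an event of probability at least $1/2$. The excess loss is nonnegative, so its expectation at most doubles. The resulting protocol always uses $O(N(s))$ users. This proves Proposition 3. ∎

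## 6. The fully interactive lower bound

### 6.1 What a transcript reveals

If a positive random variable $\zeta$ satisfies $\max\zeta\le e^\varepsilon\min\zeta$, then
$$
\operatorname{Var}\zeta\le\frac\rho4(\mathbb E\zeta)^2. \tag{9}
$$
To see this, normalize $\mathbb E\zeta=1$ and put $a=\min\zeta$. The inequality $\mathbb E(\zeta-a)(ae^\varepsilon-\zeta)\ge0$ gives $\operatorname{Var}\zeta\le(1-a)(ae^\varepsilon-1)$. The maximum of the right side over $a$ is $\rho/4$.

Let $\mathsf T$ be the transcript, including the analyzer's coins, and let $\mathbf X=(X_1,\dots,X_n)$.

**Lemma 10.** Given $(\mathbf X,\mathsf T)$, the labels are independent. If $p_i$ is the law of $Y_i$ given $X_i$, and $\pi_i$ is its law given $(\mathbf X,\mathsf T)$, then almost surely
$$
\chi^2(\pi_i\|p_i)\le\rho/4,\qquad\mathrm{KL}(\pi_i\|p_i)\le\kappa. \tag{10}
$$

*Proof.* Fix the features. Given the history, each user message has a density with respect to the average of its laws under the sender's $K$ possible labels. Group these densities by sender. The transcript then has density $\prod_ih_i(\mathsf T,y_i)$ with respect to a measure that does not depend on the labels.

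This gives conditional independence, with $\pi_i(y)\propto p_i(y)h_i(\mathsf T,y)$. By privacy, the values of $h_i(\mathsf T,\cdot)$ are almost surely within a factor $e^\varepsilon$ of each other. So (9) gives the $\chi^2$ bound. Also $\pi_i/p_i\le e^\varepsilon$, and hence $\mathrm{KL}\le\min\{\varepsilon,\rho/4\}\le\kappa$. ∎

We need one standard Gaussian estimate. Let $\Gamma$ be a $k\times m$ matrix of independent standard normals, let $\mathcal B\subset\mathbb R^m$ be bounded, and let $Z\sim N(0,I_m)$. Then
$$
\mathbb E\sup_{a\in\mathcal B}\|\Gamma a\|^2\lesssim k\sup_{a\in\mathcal B}\|a\|^2+\Big(\mathbb E\sup_{a\in\mathcal B}\langle Z,a\rangle\Big)^2. \tag{11}
$$
Chevet's inequality [19, Theorem 8.7.1] gives this bound for the squared mean of $\sup_a\|\Gamma a\|$. The Gaussian Poincaré inequality bounds its variance by $\sup_a\|a\|^2$.

### 6.2 The hard family

**Lemma 11.** Let $G,b,k$ be positive integers with $G2^b\le K$ and $\max\{2,b\}\le k\le d$. Let $0<\beta\le1$, and suppose that $\beta=1$ or $b=1$. If
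$$
n\le\frac{c\,k^2}{\beta^2(\kappa b+k\rho/G)},
$$
then $\mathcal R_{\rm full}\gtrsim\beta\sqrt{b/k}$.

*Proof.* A feature is an array $X=(x_{jl})_{j\le G,\,l\le b}$ of independent standard Gaussian vectors in $\mathbb R^k$. A label is a pair $Y=(J,\sigma)\in[G]\times\{\pm1\}^b$. For $u\in\mathbb R^k$, define $P_u$ by
$$
P_u(J=j,\sigma\mid X)=\frac1G\prod_{l=1}^b\frac{\exp(\beta\sigma_l\langle u,x_{jl}\rangle)}{2\cosh(\beta\langle u,x_{jl}\rangle)}.
$$
Put $v=\sum_l\sigma_lx_{Jl}$ and use the loss $-\langle w,v/\|v\|\rangle$ on the unit ball. Rescaling to diameter $1$ costs a factor of two. We take $u$ uniform on the unit sphere.

**Step 1: the signal.** Under $P_u$, the vectors $\sigma_lx_{Jl}$ are i.i.d. Their density with respect to standard Gaussian measure is $e^{\beta\langle u,z\rangle}/\cosh(\beta\langle u,z\rangle)$.

Write $v=\Xi u+v^\perp$. Then $v^\perp$ is a centered Gaussian on $u^\perp$ with covariance $bI$, independent of $\Xi$. The density of $\Xi$ is $e^{\beta t}$ times an even function. Hence $\mathbb E_u[v/\|v\|]=m_0u$, where by Jensen's inequality
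$$
m_0=\mathbb E\frac{|\Xi|\tanh(\beta|\Xi|)}{\sqrt{\Xi^2+\|v^\perp\|^2}}\ge\mathbb E\frac{|\Xi|\tanh(\beta|\Xi|)}{\sqrt{\Xi^2+bk}}.
$$

Let $a_0=\mathbb E[Z_0\tanh Z_0]>0$ for a standard normal $Z_0$. If $\beta=1$, then $\mathbb E\Xi=a_0b$. If $b=1$, then $|\Xi|$ has the law of $|Z_0|$. In both cases $\mathbb E|\Xi|\ge a_0b$. Each of the $b$ summands of $\Xi$ has second moment $1$, so $\mathbb E\Xi^2\le b^2$.

The Paley–Zygmund inequality gives $\Pr(|\Xi|\ge a_0b/2)\ge a_0^2/4$. The last integrand above increases with $|\Xi|$. Using $b\le k$ and $\tanh(\beta t)\ge\beta\tanh t$ for $t\ge0$, we obtain
$$
m_0\gtrsim\beta\sqrt{b/k}.
$$
The excess loss is $m_0(1-\langle\hat w,u\rangle)$. It therefore suffices to prove $\mathbb E\langle\hat w,u\rangle\le1/2$.

**Step 2: integration by parts.** Let $M(u)=\mathbb E_u\hat w$. By dominated convergence, $M$ is continuously differentiable on $\mathbb R^k$. Put $\Pi_u=I-uu^\top$. The divergence theorem on the sphere gives
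$$
(k-1)\,\mathbb E\langle M(u),u\rangle=\mathbb E\operatorname{tr}\big(\Pi_u\,DM(u)\big). \tag{12}
$$

Fix a unit vector $u$. For one user define
$$
\xi_l=\sigma_l-\tanh(\beta\langle u,x_{Jl}\rangle),\qquad\psi=\sum_l\xi_l\,\Pi_ux_{Jl}.
$$
Then $\beta\psi=\Pi_u\nabla_u\log P_u(Y\mid X)$. Let $\psi_i$ be this vector for user $i$, and put $\bar\psi_i=\mathbb E_u[\psi_i\mid\mathbf X,\mathsf T]$.

The $\psi_i$ are independent and centered. They are also conditionally independent by Lemma 10. Hence $\mathbb E_u\langle\bar\psi_i,\bar\psi_j\rangle=\mathbb E_u\langle\psi_i,\psi_j\rangle=0$ for $i\ne j$. Differentiating under the expectation and using $\|\hat w\|\le1$,
$$
\operatorname{tr}\big(\Pi_uDM(u)\big)=\beta\,\mathbb E_u\Big\langle\hat w,\sum_i\bar\psi_i\Big\rangle\le\beta\Big(\sum_i\mathbb E_u\|\bar\psi_i\|^2\Big)^{1/2}. \tag{13}
$$

**Step 3: the information from one user.** Fix $i$ and condition on that user's inner products $\langle u,x_{jl}\rangle$. They determine the label prior $p$. The vectors $\Pi_ux_{jl}$ still form a standard Gaussian matrix $\Gamma$ of size $(k-1)\times Gb$.

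For a law $\pi$ on labels, define $a(\pi)\in\mathbb R^{G\times b}$ by $a(\pi)_{jl}=\mathbb E_\pi[\mathbf 1\{J=j\}\xi_l]$. Let $\mathcal B$ be the set of all $a(\pi)$ with $\pi$ satisfying (10) relative to $p$. This set does not depend on $\Gamma$, and
$$
\|\bar\psi_i\|\le\sup_{a\in\mathcal B}\|\Gamma a\|.
$$

For $z\in\mathbb R^{G\times b}$ put $h_z(Y)=\sum_lz_{Jl}\xi_l$, so that $\langle z,a(\pi)\rangle=\mathbb E_\pi h_z$. We have $\mathbb E_ph_z=0$ and $\mathbb E_ph_z^2\le\|z\|^2/G$. Cauchy–Schwarz and the $\chi^2$ bound give
$$
\sup_{a\in\mathcal B}\|a\|^2\le\frac\rho{4G}.
$$

For $t>0$, the variational formula for relative entropy gives $t\,\mathbb E_\pi h_z\le\kappa+\log\mathbb E_pe^{th_z}$. Take $z=Z$ standard Gaussian. By Jensen's inequality and $|\xi_l|\le2$,
$$
\mathbb E_Z\log\mathbb E_pe^{th_Z}\le\log\mathbb E_p\exp\Big(\frac{t^2}2\sum_l\xi_l^2\Big)\le2t^2b.
$$
Optimizing over $t$ gives $\mathbb E\sup_{a\in\mathcal B}\langle Z,a\rangle\le\sqrt{8\kappa b}$.

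By (11), $\mathbb E_u\|\bar\psi_i\|^2\lesssim\kappa b+k\rho/G$. Combining this with (12) and (13),
$$
\mathbb E\langle\hat w,u\rangle\lesssim\frac{\beta\sqrt{n(\kappa b+k\rho/G)}}{k-1}.
$$
For a small enough $c$, the left side is at most $1/2$. ∎

### 6.3 Proof of Proposition 4

It suffices to treat the ranges $n\le cs$ and $n\le cs\min\{f(s),d/\kappa\}$ separately.

The first range needs no privacy. Use the loss $yw$ on $[-1,1]$, with labels $y\in\{\pm1\}$ of mean $\pm\alpha$, where $\alpha=1/(2\sqrt s)$. The two label laws have relative entropy at most $2/s$. For $n\le s/4$, Pinsker's inequality bounds the total variation distance between the samples by $1/2$. The excess loss is $\alpha(1\pm\hat w)$, so the average of the two risks is at least $\alpha/2$.

For the second range we apply Lemma 11 with $\beta^2b/k=1/s$. Under this relation,
$$
\frac{k^2}{\beta^2(\kappa b+k\rho/G)}\ge\frac s2\min\Big\{\frac k\kappa,\frac{bG}\rho\Big\}.
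$$
It is enough to choose admissible parameters for which the last minimum is at least a constant times $\min\{f(s),d/\kappa\}$.

*Case 1: $s\le\min\{d,A/4\}$.* Take
$$
\beta=1,\qquad b=\Big\lfloor\min\Big\{\frac ds,\ \log_2\frac A{2s}\Big\}\Big\rfloor\ge1,\qquad k=sb,\qquad G=\lceil s\rho/\kappa\rceil.
$$
Then $k\le d$ and $G2^b\le(2s\rho/\kappa)\cdot A/(2s)=K$. Also $bG/\rho\ge k/\kappa\gtrsim\min\{d/\kappa,f(s)\}$.

*Case 2: $s>\min\{d,A/4\}$.* Take
$$
b=1,\qquad k=\min\{d,s\},\qquad\beta=\sqrt{k/s},\qquad G=\lfloor K/2\rfloor.
$$
Then $k/\kappa\ge\min\{d/\kappa,K/(4\rho)\}$ and $G/\rho\ge K/(3\rho)$. This suffices because $f(s)\le K/\rho$.

This proves Proposition 4 and completes the proof of Theorem 1. ∎

## 7. The non-interactive lower bound

*Proof of Theorem 2.* The upper bound is (1), and Theorem 1 gives the lower bound $c/\sqrt n$. If $K\le3$, then $A\le3$ and $A\le d$. In that case $N_d(s)\asymp s(1+K/\rho)$ for $s\ge1$, and Proposition 4 finishes the proof.

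So assume $K\ge4$. We must prove the lower bound $c\min\{1,\sqrt{K/(n\rho)}\}$.

*Construction.* Let $M$ be the largest power of two with $2M\le K$. Let $(\chi_j)_{j\in[M]}$ be the rows of an $M\times M$ Hadamard matrix, with $\chi_1\equiv1$. The feature is constant. There are $M$ *pointer* labels $(0,j)$ and $M$ *data* labels $(1,z)$.

The parameter is $w=(v,t)$, with $v$ in the probability simplex of $\mathbb R^M$ and $t\in[-1,1]$. The dimension is at most $M+1\le K$. Define
$$
\ell(w;(0,j))=-2v_j,\qquad\ell(w;(1,z))=\max_{i\in[M]}\big(2v_i+t\chi_i(z)\big).
$$
These losses are convex and $\sqrt5$-Lipschitz, and the diameter is $\sqrt6$. Normalizing costs a constant factor.

Put $\alpha=\frac12\min\{1,\sqrt{(M-1)/(n\rho)}\}$. For $j\ge2$ and $\sigma=\pm1$, let $P_{j,\sigma}$ give mass $1/2$ to $(0,j)$ and mass $(1+\alpha\sigma\chi_j(z))/(2M)$ to $(1,z)$.

Choosing $i=j$ in the maximum shows that $F(v,t)\ge\alpha\sigma t/2$. Equality holds when $v$ is the $j$th vertex of the simplex. Hence
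$$
F(v,t)-F(w^*)\ge\frac\alpha2(1+\sigma t). \tag{14}
$$

*Indistinguishability.* Fix the public coins and one user's randomizer, with output densities $h(o\mid y)$. Put
$$
\hat h_j(o)=\frac1M\sum_z\chi_j(z)\,h(o\mid(1,z)).
$$
Then $\hat h_1$ is a probability density. Parseval's identity and (9) give $\sum_{j\ge2}\hat h_j^2\le\frac\rho4\hat h_1^2$ almost everywhere.

The output densities $Q_{j,\sigma}$ under $P_{j,\sigma}$ satisfy $Q_{j,+}-Q_{j,-}=\alpha\hat h_j$ and $Q_{j,-}\ge\hat h_1/4$. Bounding relative entropy by $\chi^2$,
$$
\sum_{j\ge2}\mathrm{KL}(Q_{j,+}\|Q_{j,-})\le4\alpha^2\int\frac{\sum_{j\ge2}\hat h_j^2}{\hat h_1}\le\alpha^2\rho.
$$

The messages are independent given the public coins. Sum over users and average over the coins. For some $j\ge2$, the transcript laws under $P_{j,+}$ and $P_{j,-}$ then have relative entropy at most $n\alpha^2\rho/(M-1)\le1/4$. Their total variation distance is below $1/2$.

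By (14), the average of the two risks is at least $\alpha/4$. Since $M-1\ge K/8$, the theorem follows. ∎
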